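\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notation}[lem]{Notation}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tate}{\smash{\widehat{\operatorname{Ext}}}{}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cone}{\operatorname{Cone}}
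\newcommand{\thick}{\operatorname{thick}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Bd}{B^{\dagger}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[When Tate cohomology is balanced]{When Tate cohomology with respect to
semidualizing modules is balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

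\begin{abstract}
Let $B$ and $C$ be semidualizing modules over a commutative ring, with $B$
$\mathrm{G}_C$-projective. We determine when the Tate cohomology theories
defined by $B$-projective and by $\Hom(B,C)$-injective modules agree. Over a
noetherian ring, they agree if and only if each localization of $C$ is free or
dualizing, and then they agree in every degree. Over any commutative ring, we
find the largest classes of modules on which they agree in all degrees. This
corrects and extends a theorem of Sather-Wagstaff, Sharif and White. The main
step shows that, over a local ring, a semidualizing complex finitely built from
the ring and a dualizing complex is a shift of one of the two.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the balance of Tate cohomology with respect to semidualizing
modules. That theory was introduced by Sather-Wagstaff, Sharif and
White~\cite{SSW}, following Avramov and Martsinkovsky~\cite{AM}. All rings
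below are commutative, and Section~\ref{sec1} contains the definitions.

Fix semidualizing modules $B$ and $C$ over a ring $R$ such that $B$ is
$\mathrm{G}_C$-projective, and set $\Bd=\Hom_R(B,C)$. For instance, one can take
$B=R$ or $B=C$. When $M$ has finite $\cG(\cP_B)$-projective dimension, a complete
resolution by $B$-projective modules defines groups $\Tate^n_{\cP_B}(M,N)$.
When $N$ has finite $\cG(\cI_{\Bd})$-injective dimension, a complete resolution
by $\Bd$-injective modules defines groups $\Tate^n_{\cI_{\Bd}}(M,N)$. The balance
problem asks whether
\begin{equation}\tag{$*$}\label{bal}
\Tate^n_{\cP_B}(M,N)\cong\Tate^n_{\cI_{\Bd}}(M,N)
\end{equation}
when both sides are defined.

For $B=C=R$, results over Gorenstein rings are due to Iacob~\cite{Iac} and to
Asadollahi and Salarian~\cite{AS}. Christensen and Jorgensen~\cite{CJ}, and
Enochs, Estrada and Iacob~\cite{EEI}, settled this case for all rings and all
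$n\in\ZZ$. The balance theorem of~\cite{SSW} asserts~\eqref{bal} for all $B$ and
$C$ when $n\geq 1$, and for all $n\in\ZZ$ when $R$ is noetherian and $C$ is
dualizing. (Balance for the related complete cohomology is studied
in~\cite{GLY}.)

The first of the two assertions from~\cite{SSW} is not correct as stated:
Example~\ref{ex} contradicts it over a local ring of length $9$. Our main
result gives the complete answer for noetherian rings; it is proved
in~\eqref{prfA}. The answer depends neither on $n$ nor on $B$, and it requires no
hypothesis on dimension or on the existence of a dualizing complex.

\begin{intthm}\label{thmA}
Let $R$ be a noetherian ring, and let $B$ and $C$ be semidualizing $R$-modules
such that $B$ is $\mathrm{G}_C$-projective. Let $M$ range over the modules with
$\cG(\cP_B)\text{-}\pd_R(M)<\infty$, and $N$ over those with
$\cG(\cI_{\Bd})\text{-}\id_R(N)<\infty$. The following conditions are
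equivalent:
\begin{enumerate}[\quad\rm(i)]
\item for every $n\in\ZZ$, there are isomorphisms~\eqref{bal} that are natural in
$M$ and $N$;
\item for some $n\in\ZZ$, the two groups in~\eqref{bal} are isomorphic for all $M$
and $N$; and
\item for each maximal ideal $\fm$, the $R_\fm$-module $C_\fm$ is free or
dualizing.
\end{enumerate}
If they fail, then there is a pair $(M,N)$ for which one side of~\eqref{bal} is
zero for every $n\in\ZZ$ and the other side is nonzero for every $n\in\ZZ$.
\end{intthm}

The pair in the last assertion need not consist of finitely generated modules.
Theorem~\ref{thmA} leaves the question of which individual pairs are balanced.
The next result, proved in~\eqref{prfB}, answers it in terms of the Auslander
class $\cA_{\Bd}$ and the Bass class $\cB_B$. It covers all degrees over all
rings, and parts (b) and (c) show that neither class can be enlarged.

\begin{intthm}\label{thmB}
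Let $R$ be any commutative ring, and let $B$ and $C$ be semidualizing
$R$-modules such that $B$ is $\mathrm{G}_C$-projective. Assume that
$\cG(\cP_B)\text{-}\pd_R(M)$ and $\cG(\cI_{\Bd})\text{-}\id_R(N)$ are finite.
\begin{enumerate}[\quad\rm(a)]
\item If $M\in\cA_{\Bd}$ and $N\in\cB_B$, then there are natural
isomorphisms~\eqref{bal} for all $n\in\ZZ$.
\item If $M\notin\cA_{\Bd}$, then
$\Tate^n_{\cP_B}(M,N')\neq0=\Tate^n_{\cI_{\Bd}}(M,N')$ for some $n\in\ZZ$ and some
$N'\in\cI_{\Bd}$.
\item If $N\notin\cB_B$, then $\Tate^n_{\cP_B}(B,N)=0\neq\Tate^n_{\cI_{\Bd}}(B,N)$
for some $n\in\ZZ$.
\end{enumerate}
\end{intthm}

Theorem~\ref{thmB} is proved by a double complex argument in the spirit
of~\cite{EEI}. The difficulty in Theorem~\ref{thmA} is to produce an unbalanced
pair from \emph{every} $C$ that fails condition (iii). Following Iyengar and
Krause~\cite{IK}, we turn this into a question about thick subcategories of the
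derived category. The following answer is contained in Theorem~\ref{thick}.

\begin{intthm}\label{thmC}
Let $R$ be a noetherian local ring with a dualizing complex $D$. Let $B$ and $C$ be
semidualizing $R$-complexes such that $B$ is derived $C$-reflexive. Then $C$ is
in the thick subcategory generated by $R$, $B$ and $D$ if and only if $C$ is
isomorphic to a shift of $B$ or of $D$.
\end{intthm}

These results also restrict the semidualizing modules over the quasi-dominant and
strongly G-regular rings studied by Kimura, Mifune, Otake and
Takahashi~\cite{KMOT}; see Corollaries~\ref{qdom} and~\ref{gp}.

Section~\ref{sec1} collects background material. Section~\ref{sec2} treats
balance in abelian categories and contains the proof of Theorem~\ref{thmB}.
Section~\ref{sec3} is devoted to Theorem~\ref{thmC}. In Section~\ref{sec4} we
prove Theorem~\ref{thmA} and give the example.

\section{Semidualizing Modules and Tate Resolutions}\label{sec1}

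Here we fix notation and record the facts used later. Throughout, $R$ is a
commutative ring, and unadorned $\Hom$, $\otimes$, $\Ext$ and $\Tor$ are over $R$.

\begin{notation}
Complexes are indexed homologically. A complex $X$ is \emph{bounded below} if
$X_i=0$ for $i\ll0$, and \emph{bounded above} if $X_i=0$ for $i\gg0$. Hard
truncations are written $X_{\geq i}$, $X_{<i}$, and so on, and
$X^*=\Hom(X,R)$. For a class of objects $\cW$, we call $X$
\emph{$\Hom(\cW,-)$-exact} if $\Hom(U,X)$ is exact for all $U\in\cW$, and dually
for \emph{$\Hom(-,\cW)$-exact}. The homotopy category and the derived category of
$R$ are $\sK(R)$ and $\sD(R)$. The smallest triangulated subcategory that
contains objects $Z_1,\dots,Z_r$ and is closed under direct summands is
$\thick(Z_1,\dots,Z_r)$.
\end{notation}

\begin{fact}\label{exact}
Let $X$ be an exact complex, $P$ a complex of projective modules, and $I$ a
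complex of injective modules.
\begin{enumerate}[\quad(a)]
\item If $P$ or $X$ is bounded below, then $\Hom(P,X)$ is exact.
\item If $I$ or $X$ is bounded above, then $\Hom(X,I)$ is exact.
\item If $P$ is bounded below, then $P\otimes X$ is exact.
\end{enumerate}
For (a) and (b), one builds null-homotopies one degree at a time, starting from the
bounded end. Part (c) follows from (a) by applying $\Hom_\ZZ(-,\mathbb{Q}/\ZZ)$.
\end{fact}

\begin{defn}
An $R$-module $C$ is \emph{semidualizing} if it has a resolution by free modules
of finite rank and the homothety map $R\to\RHom(C,C)$ is an isomorphism. Over a
noetherian local ring, a semidualizing module of finite injective dimension is
\emph{dualizing}. The class $\cP_C$ consists of the modules $C\otimes Q$ with $Q$
projective, and $\cI_C$ consists of the modules $\Hom(C,E)$ with $E$ injective.

The \emph{Auslander class} $\cA_C$ consists of the modules $M$ such that the map
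$M\to\Hom(C,C\otimes M)$ is bijective and
$\Tor_{\geq1}(C,M)=0=\Ext^{\geq1}(C,C\otimes M)$. The \emph{Bass class} $\cB_C$
consists of the modules $N$ such that the map $C\otimes\Hom(C,N)\to N$ is
bijective and $\Ext^{\geq1}(C,N)=0=\Tor_{\geq1}(C,\Hom(C,N))$.

A module is \emph{$\mathrm{G}_C$-projective} if it is $\Coker(\partial_1^X)$ for an
exact and $\Hom(-,\cP_C)$-exact complex $X$, with $X_i$ projective for $i\geq0$
and $X_i\in\cP_C$ for $i<0$.
\end{defn}

\begin{fact}\label{foxby}
Let $C$ be semidualizing. The class $\cA_C$ contains the projective modules and
$\cB_C$ contains the injective modules. The functors $C\otimes-$ and $\Hom(C,-)$
are inverse equivalences between $\cA_C$ and $\cB_C$. Both classes are closed
under direct sums and summands, and both have the \emph{two-of-three property}: if
two terms of a short exact sequence are in the class, then so is the third. For
$E$ injective, $\Hom(-,E)$ takes $\cA_C$ into $\cB_C$. See~\cite{HW}.

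The class of $\mathrm{G}_C$-projective modules contains $R$ and $\cP_C$, and it is
closed under direct sums and summands. It contains every cokernel of a complex
$X$ as in the definition. See~\cite[Section 2]{Whi}.
\end{fact}

The next lemma is well known for noetherian rings; see~\cite{Chr,Ger}. We include
a proof because Theorem~\ref{thmB} concerns arbitrary rings.

\begin{lem}\label{pair}
Let $B$ and $C$ be semidualizing $R$-modules such that $B$ is
$\mathrm{G}_C$-projective, and set $\Bd=\Hom(B,C)$.
\begin{enumerate}[\quad\rm(a)]
\item The module $\Bd$ is semidualizing and $\mathrm{G}_C$-projective, the natural
map $B\to\Hom(\Bd,C)$ is bijective, and
$\Ext^{\geq1}(B,C)=0=\Ext^{\geq1}(\Bd,C)$.
\item The evaluation map $B\lotimes\Bd\to C$ is an isomorphism.
\item One has $\cP_B\subseteq\cA_{\Bd}$ and $\cI_{\Bd}\subseteq\cB_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By definition $\Ext^{\geq1}(B,C)=0$. By Fact~\ref{foxby}, $B$ embeds in a
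direct sum of copies of $C$ with a $\mathrm{G}_C$-projective cokernel. The image
lies in a finite subsum $C^{n_0}$. The cokernel of $B\to C^{n_0}$ is a summand of
the previous cokernel, so it is $\mathrm{G}_C$-projective. It has a resolution by
free modules of finite rank because $B$ and $C$ do. Repeating this step, we
obtain an exact sequence
$$0\to B\to C^{n_0}\to C^{n_1}\to\cdots$$
with $\mathrm{G}_C$-projective cokernels. Applying $\Hom(-,C)$ gives a resolution of
$\Bd$ by free modules of finite rank, and applying it again returns the displayed
sequence. Hence the natural map $B\to\RHom(\Bd,C)$ is an isomorphism. The
isomorphisms
$$\RHom(\Bd,\Bd)\simeq\RHom(B,\RHom(\Bd,C))\simeq\RHom(B,B)\simeq R$$
show that $\Bd$ is semidualizing. Finally, splice the resolution of $\Bd$ with
$\Hom(L,C)$, where $L$ is a resolution of $B$ by free modules of finite rank. The
result is an exact and $\Hom(-,C)$-exact complex of finitely generated modules.
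It is therefore $\Hom(-,\cP_C)$-exact, so $\Bd$ is $\mathrm{G}_C$-projective.

(b) The functor $\RHom(-,C)$ takes the evaluation map to the homothety map of
$\Bd$. Thus the cone of the evaluation map is represented by a bounded below
complex $X$ of finite rank free modules such that $\Hom(X,C)$ is exact. Suppose
that $X$ is not exact. After localizing, we may assume that $R$ is local. The
lowest nonzero homology module $H$ of $X$ is finitely presented, so it has a
presentation $R^m\to R^n\to H\to0$ with $n\geq1$ whose entries generate a proper
ideal $\fa$. Let $K$ be the Koszul complex on a finite generating set of $\fa$. The
complex $\Hom(K,C)$ is not exact, as $C/\fa C\neq0$. Its highest nonzero homology
module $H'$ is annihilated by $\fa$, so $\Hom(H,H')\cong(H')^n\neq0$. But
$\Hom(H,H')$ is a homology module of
$\Hom(X,\Hom(K,C))\cong\Hom(K,\Hom(X,C))$, which is exact. This is a contradiction.

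(c) Parts (a) and (b) say that $B\in\cA_{\Bd}$ and $\Bd\in\cA_B$. Now use
Fact~\ref{foxby}.
\end{proof}

The next definition is from~\cite{SSW}.

\begin{defn}\label{tate}
Let $\cW$ and $\cV$ be full additive subcategories of an abelian category. An exact
complex in $\cW$ is \emph{totally $\cW$-acyclic} if it is $\Hom(\cW,-)$-exact and
$\Hom(-,\cW)$-exact. The class $\cG(\cW)$ consists of the cokernels of the
differentials of such complexes.

A \emph{Tate $\cW$-resolution} of $M$ is a diagram $T\xra{\alpha}W\to M$ in which
$T$ is totally $\cW$-acyclic, $W$ is a resolution of $M$ by objects of $\cW$ whose
augmentation $W^+$ is $\Hom(\cW,-)$-exact, and $\alpha_i$ is an isomorphism for
$i\gg0$. Dually, a \emph{Tate $\cV$-coresolution} of $N$ is a diagram
$N\to V\xra{\beta}S$ in which $S$ is totally $\cV$-acyclic, $V$ is a coresolution
of $N$ by objects of $\cV$ whose augmentation ${}^+V$ is $\Hom(-,\cV)$-exact, and
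$\beta_i$ is an isomorphism for $i\ll0$. One sets
$$\Tate^n_{\cW}(M,-)=\HH_{-n}(\Hom(T,-))\qquad\text{and}\qquad
\Tate^n_{\cV}(-,N)=\HH_{-n}(\Hom(-,S)).$$
\end{defn}

\begin{fact}\label{tatefact}
Morphisms of objects lift to morphisms of Tate (co)resolutions, uniquely up to
homotopy, with squares that commute up to homotopy~\cite[(3.8)]{SSW}. Hence the
groups in Definition~\ref{tate} are well defined and functorial.

If $T$ is totally $\cW$-acyclic, then $T\to T_{\geq0}\to\Coker(\partial^T_1)$ is a
Tate resolution. If $S$ is totally $\cV$-acyclic, then
$\Ker(\partial_0^S)\to S_{\leq0}\to S$ is a Tate coresolution. For $M\in\cW$ one can
take $T=0$, so $\Tate^n_\cW(M,-)=0$. Likewise $\Tate^n_\cV(-,N)=0$ for $N\in\cV$.

Let $C$ be semidualizing. One writes $\cG(\cP_C)\text{-}\pd_R(M)<\infty$ if $M$ has
a bounded resolution by modules in $\cG(\cP_C)$, and
$\cG(\cI_C)\text{-}\id_R(N)<\infty$ if $N$ has a bounded coresolution by modules in
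$\cG(\cI_C)$. By~\cite[(3.7)]{SSW}, these are exactly the modules with a Tate
$\cP_C$-resolution and a Tate $\cI_C$-coresolution, respectively.
\end{fact}

\begin{fact}\label{transl}
A totally $\cP_R$-acyclic or totally $\cI_R$-acyclic complex is simply called
\emph{totally acyclic}. The classes $\cG(\cP_R)$ and $\cG(\cI_R)$ consist of the
Gorenstein projective and the Gorenstein injective modules. Let $C$ be
semidualizing. The equivalences in Fact~\ref{foxby} yield the following
descriptions.
\begin{enumerate}[\quad(a)]
\item The totally $\cP_C$-acyclic complexes are the exact complexes of the form
$C\otimes P$, where $P$ is a totally acyclic complex of projective modules.
\item The totally $\cI_C$-acyclic complexes are the exact complexes of the form
$\Hom(C,I)$, where $I$ is a totally acyclic complex of injective modules.
\end{enumerate}
\end{fact}

\begin{fact}\label{pgf}
Let $R$ be noetherian, and let $P$ be an exact complex of projective modules. Then
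$P$ is totally acyclic if and only if $E\otimes P$ is exact for every injective
module $E$. The ``if'' part is due to \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite[(4.4)]{SS} over any ring. The ``only if'' part is
in~\cite[(4.20)]{MS} for rings of finite Krull dimension. In general it follows
from the recent theorem of Hua, Li and Zhang~\cite{HLZ} that Gorenstein
projective modules over a commutative noetherian ring are projectively coresolved
Gorenstein flat. We use~\cite{HLZ} only for the sufficiency in
Theorem~\ref{local}(a), and only when $R$ has infinite Krull dimension.
\end{fact}

\section{Balance in All Degrees}\label{sec2}

This section contains the proof of Theorem~\ref{thmB}. We start with a result for
abelian categories. When $M\in\cG(\cW)$ and $N\in\cG(\cV)$, it is essentially
\cite[(3.4)]{EEI}.

\begin{thm}\label{abstract}
Let $T\xra{\alpha}W\to M$ be a Tate $\cW$-resolution, and let
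$N\to V\xra{\beta}S$ be a Tate $\cV$-coresolution. Assume that $T$ and $W^+$ are
$\Hom(-,\cV)$-exact, and that $S$ and ${}^+V$ are $\Hom(\cW,-)$-exact. Then there
are isomorphisms
$$\Tate^n_\cW(M,N)\cong\Tate^n_\cV(M,N)$$
for all $n\in\ZZ$, and they are natural in such $M$ and $N$.
\end{thm}

\begin{proof}
For complexes $X$ and $Y$, let $\Hom^\oplus(X,Y)$ be the subcomplex of $\Hom(X,Y)$
consisting of the families with finitely many nonzero components. This bifunctor
respects homotopies and mapping cones. We claim that $\Hom^\oplus(X,Y)$ is exact in
each of the following cases:
\begin{enumerate}[\quad(1)]
\item each $\Hom(X_i,Y)$ is exact, and $X$ or $Y$ is bounded above;
\item each $\Hom(X,Y_j)$ is exact, and $X$ or $Y$ is bounded below.
\end{enumerate}
Indeed, let $f=\{f_i\colon X_i\to Y_{i+n}\}$ be a nonzero cycle. In case (1), choose
the least $i$ with $f_i\neq0$. Then $\partial^Yf_i=0$, so $f_i=\partial^Yg$ for some
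$g\colon X_i\to Y_{i+n+1}$. Subtracting the boundary of $g$ from $f$ gives a cycle
that vanishes in all indices $\leq i$. By boundedness we reach $0$ after finitely
many steps. In case (2), choose the greatest $i$ with $f_i\neq0$. Then
$f_i\partial^X=0$, so $f_i=g\partial^X$ for some $g\colon X_{i-1}\to Y_{i+n}$, and
the same procedure works with decreasing indices.

Now consider the induced morphisms
$$\Hom(T,N)\to\Hom^\oplus(T,V)\to\Hom^\oplus(T,S)
\leftarrow\Hom^\oplus(W,S)\leftarrow\Hom(M,S).$$
Up to shift, their cones are
$$\Hom^\oplus(T,{}^+V),\quad\Hom^\oplus(T,\Cone(\beta)),\quad
\Hom^\oplus(\Cone(\alpha),S),\quad\Hom^\oplus(W^+,S).$$
The first is exact by (1), and the last is exact by (2). For $d\gg0$, the
degreewise split exact sequence
$$0\to\Cone(\alpha_{<d})\to\Cone(\alpha)\to\Cone(\alpha_{\geq d})\to0$$
has a contractible last term. So $\Cone(\alpha)$ is homotopy equivalent to a
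bounded above complex in $\cW$, and the third cone is exact by (1). Dually,
$\Cone(\beta)$ is homotopy equivalent to a bounded below complex in $\cV$, and the
second cone is exact by (2). Thus all four morphisms are quasiisomorphisms.
Naturality follows from Fact~\ref{tatefact}.
\end{proof}

\begin{disc}
The hypotheses of the categorical balance theorem~\cite[(6.1)]{SSW} imply those of
Theorem~\ref{abstract}, by the Ext-vanishing recorded at the start of its proof.
So its conclusion holds for all $n\in\ZZ$, without the extra assumption made there
for $n\leq0$.
\end{disc}

The next lemma identifies the hypotheses of Theorem~\ref{abstract} in the case of
interest.

\begin{lem}\label{member}
Let $B$ and $C$ be semidualizing $R$-modules such that $B$ is
$\mathrm{G}_C$-projective.
\begin{enumerate}[\quad\rm(a)]
\item Let $T\to W\to M$ be a Tate $\cP_B$-resolution. Then $M\in\cA_{\Bd}$ if and
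only if $\Bd\otimes T$ is exact. In that case $T$ and $W^+$ are
$\Hom(-,\cI_{\Bd})$-exact.
\item Let $N\to V\to S$ be a Tate $\cI_{\Bd}$-coresolution. Then $N\in\cB_B$ if and
only if $\Hom(B,S)$ is exact. In that case $S$ and ${}^+V$ are
$\Hom(\cP_B,-)$-exact.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a); part (b) is dual. By Lemma~\ref{pair}(c), all $T_i$ and $W_i$ are in
$\cA_{\Bd}$. Set $Z_i=\Coker(\partial^T_{i+1})$. For $i\gg0$ this is also
$\Coker(\partial^W_{i+1})$. By the two-of-three property, $M$ is in $\cA_{\Bd}$ if
and only if every $Z_i$ is, and then so is every cokernel of $W^+$. In that case
the vanishing of $\Tor_{\geq1}(\Bd,-)$ on $\cA_{\Bd}$ shows that $\Bd\otimes T$ and
$\Bd\otimes W^+$ are exact. By adjointness, $T$ and $W^+$ are
$\Hom(-,\cI_{\Bd})$-exact.

Conversely, assume that $\Bd\otimes T$ is exact. Then the sequences
$$0\to\Bd\otimes Z_{i+1}\to\Bd\otimes T_i\to\Bd\otimes Z_i\to0$$
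are exact. So $\Tor_1(\Bd,Z_i)=0$ for all $i$, and dimension shifting gives
$\Tor_{\geq1}(\Bd,Z_i)=0$. The natural map $T\to\Hom(\Bd,\Bd\otimes T)$ is an
isomorphism. Comparing kernels shows that each map
$Z_i\to\Hom(\Bd,\Bd\otimes Z_i)$ is bijective. Hence the displayed sequences remain
exact under $\Hom(\Bd,-)$. It follows that $\Ext^1(\Bd,\Bd\otimes Z_i)=0$ for all $i$,
and the higher Ext modules vanish by dimension shifting. Thus $Z_i\in\cA_{\Bd}$ for
all $i$.
\end{proof}

\begin{para}\label{prfB}
\emph{Proof of Theorem~\ref{thmB}.}
Choose a Tate $\cP_B$-resolution $T\to W\to M$ and a Tate $\cI_{\Bd}$-coresolution
$N\to V\to S$. Part (a) follows from Lemma~\ref{member} and
Theorem~\ref{abstract}. Let $E$ be an injective cogenerator for the category of
$R$-modules, and set $N'=\Hom(\Bd,E)$. Fact~\ref{tatefact} and adjointness give
\begin{align}
\Tate^n_{\cP_B}(M,N')&\cong\Hom(\HH_n(\Bd\otimes T),E),
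&\Tate^n_{\cI_{\Bd}}(M,N')&=0,\label{test1}\\
\Tate^n_{\cI_{\Bd}}(B,N)&=\HH_{-n}(\Hom(B,S)),
&\Tate^n_{\cP_B}(B,N)&=0.\label{test2}
\end{align}
So parts (b) and (c) also follow from Lemma~\ref{member}.\qed
\end{para}

\section{Semidualizing Complexes in Thick Subcategories}\label{sec3}

In this section $(R,\fm,k)$ is a noetherian local ring with a dualizing complex
$D$, which we take to be a bounded complex of injective modules. We set
$(-)^\vee=\RHom(-,D)$. To prove Theorem~\ref{thmC}, we model each object built from
$R$, $B$ and $D$ by an unbounded complex of \emph{finite rank} free modules. We
then show that a model for $C$ must have infinite rank.

\begin{defn}
Let $C$ and $X$ be complexes whose total homology is finitely generated. The complex
$C$ is \emph{semidualizing} if the homothety map $R\to\RHom(C,C)$ is an isomorphism.
The complex $X$ is \emph{derived $C$-reflexive} if $\RHom(X,C)$ has bounded
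homology and the biduality map $X\to\RHom(\RHom(X,C),C)$ is an isomorphism.
\end{defn}

\begin{fact}\label{sdc}
Let $B$ and $C$ be semidualizing complexes such that $B$ is derived $C$-reflexive.
(This is automatic when $C=D$.) Then $\Bd=\RHom(B,C)$ is semidualizing and derived
$C$-reflexive, and the evaluation maps
$$B\lotimes\RHom(B,C)\to C\qquad\text{and}\qquad\Bd\lotimes\RHom(\Bd,C)\to C$$
are isomorphisms. See~\cite[(2.11)]{Chr} and~\cite{Ger}; the argument for
Lemma~\ref{pair}(b) also applies. A semidualizing complex of finite projective
dimension is a shift of $R$ by~\cite[(8.1)]{Chr}, and one of finite injective
dimension is a shift of $D$. The duality $(-)^\vee$ interchanges finite projective
and finite injective dimension.
\end{fact}

\begin{notation}\label{setup}
Fix $B$ and $C$ as in Fact~\ref{sdc}. Let $F$ and $G$ be minimal free resolutions of
$\Bd$ and $C^\vee$, respectively. They are bounded below complexes of finite rank
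free modules.

Choose a bounded complex $A$ of finitely generated modules with a quasiisomorphism
$A\to\Hom(F,D)$. Then $A\simeq(\Bd)^\vee$ is semidualizing. The two adjoint
morphisms
\begin{equation}\label{eps}
\epsilon\colon F\otimes A\to D\qquad\text{and}\qquad F\to\Hom(A,D)
\end{equation}
are quasiisomorphisms, the first by Fact~\ref{sdc} and the second by duality. Let
$\eta\colon A\to J$ be a bounded above injective resolution, and let $L$ be a
minimal free resolution of $A$.

We work with the exact functor
$$\Theta=-\otimes A\colon\sK(R)\to\sD(R).$$
This is the ordinary tensor product, not the derived one. It is modeled on the
functor $-\otimes D$ of~\cite{IK}. If $X$ is a complex of finite rank free modules
and $Y$ is any complex, then the natural map
\begin{equation}\label{teval}
\Hom(X,Y)\otimes A\to\Hom(X,Y\otimes A)
\end{equation}
is an isomorphism, since $A$ is a bounded complex of finitely presented modules.
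\end{notation}

\begin{lem}\label{values}
One has $\Theta(L^*)\simeq R$, $\Theta(G^*)\simeq B$ and $\Theta(F)\simeq D$. Moreover,
$L$ and $G$ are derived $A$-reflexive.
\end{lem}

\begin{proof}
Set $h=\RHom(-,A)$. Duality and Fact~\ref{sdc} give
$$h(L)\simeq R,\qquad h(G)\simeq\RHom(\Bd,C)\simeq B,\qquad
h(B)\simeq(B\lotimes\Bd)^\vee\simeq G.$$
With~\eqref{eps} and~\eqref{teval}, this proves the first assertion. The complex
$L\simeq A$ is derived $A$-reflexive because $A$ is semidualizing. Let $\delta$
denote biduality with respect to $A$. The map
$h(\delta_B)\colon h^3(B)\to h(B)$ is left inverse to $\delta_{h(B)}$. As
$h^3(B)\simeq h(B)$, it induces surjections between isomorphic finitely generated
homology modules, and these are bijective. So $\delta_{h(B)}$ is an isomorphism,
and $G\simeq h(B)$ is derived $A$-reflexive.
\end{proof}

\begin{defn}
A complex $T$ of projective modules is \emph{admissible} if $\Hom(T,-)$ takes the
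quasiisomorphism $R\to\Hom(A,J)$, $1\mapsto\eta$, to a quasiisomorphism.
\end{defn}

\begin{lem}\label{adm}
The complexes $F$, $L^*$ and $G^*$ are admissible. Admissibility is preserved by
shifts, mapping cones and homotopy equivalences, and by tensoring with a bounded
below complex of projective modules.
\end{lem}

\begin{proof}
For $F$, use Fact~\ref{exact}(a). For $X=L$ or $X=G$, the map to be examined is
$$X\cong\Hom(X^*,R)\to\Hom(X^*\otimes A,J)\cong\Hom(\Hom(X,A),J).$$
It represents the biduality map, so it is a quasiisomorphism by
Lemma~\ref{values}. The claim on tensor products follows from adjointness and
Fact~\ref{exact}(a). The other claims are clear.
\end{proof}

\begin{lem}\label{ff}
Let $T$ be admissible, and let $T'=\Hom(X,Y)$, where $X$ is a bounded below complex
of finite rank free modules and $Y$ is $R$ or $F$. Then $\Theta$ induces a bijection
$$\Hom_{\sK(R)}(T,T')\to\Hom_{\sD(R)}(\Theta T,\Theta T').$$
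\end{lem}

\begin{proof}
Let $\theta\colon Y\otimes A\to J'$ be $\eta$ when $Y=R$, and $\epsilon$ when $Y=F$. In
both cases $\theta$ is a quasiisomorphism to a bounded above complex of injective
modules. The induced map
$$\Hom(T,Y)\to\Hom(T,\Hom(A,J'))$$
is a quasiisomorphism. For $Y=R$ this is the definition of admissibility. For $Y=F$
it follows from Fact~\ref{exact}(a), since the cone of $F\to\Hom(A,D)$ is exact and
bounded below. Applying $\Hom(X,-)$ and adjointness, we obtain a quasiisomorphism
\begin{equation}\label{ffmap}
\Hom(T,T')\to\Hom(T\otimes A,\Hom(X,J')).
\end{equation}
Now $\Hom(X,J')$ is a bounded above complex of injective modules.
By~\eqref{teval}, the map $\Hom(X,\theta)$ makes it an injective resolution of
$\Theta T'$. So~\eqref{ffmap} induces the stated map on homology in degree $0$.
\end{proof}

The case $K=R$ of the next result is Theorem~\ref{thmC}.

\begin{thm}\label{thick}
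Let $B$ and $C$ be semidualizing complexes such that $B$ is derived $C$-reflexive.
Let $K$ be a bounded complex of finite rank free modules that is not exact. Then
$K\otimes C$ is in $\thick(R,B,D)$ if and only if $C$ is isomorphic in $\sD(R)$ to a
shift of $B$ or of $D$.
\end{thm}

\begin{proof}
One implication is clear. For the other, assume that $C$ is not a shift of $B$ or of
$D$. By Fact~\ref{sdc}, both $\Bd$ and $C^\vee$ have infinite projective dimension.
As $F$ and $G$ are minimal, we have
\begin{equation}\label{nonzero}
F_i\neq0\quad\text{and}\quad G_i\neq0\qquad\text{for all }i\gg0.
\end{equation}
We may assume that $K$ is minimal. Suppose, by way of contradiction, that
$K\otimes C$ is in $\thick(R,B,D)$.

\emph{Step 1: a model of finite rank.} In the homotopy category of complexes of
finite rank free modules, let $\sS$ be the smallest triangulated subcategory
containing $L^*$, $G^*$ and $F$. By Lemma~\ref{adm}, its objects are admissible.
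Each shift of one of the three generators has the form allowed for $T'$ in
Lemma~\ref{ff}. By the five lemma, the conclusion of Lemma~\ref{ff} therefore holds
for every admissible $T$ and every $T'\in\sS$.

In particular, $\Theta$ is fully faithful on $\sS$. So the essential image of $\sS$ is
a triangulated subcategory of $\sD(R)$, and it contains $R$, $B$ and $D$ by
Lemma~\ref{values}. Hence $K\otimes C$ is a direct summand of $\Theta T$ for some
$T\in\sS$. Fix such a $T$.

\emph{Step 2: two models of infinite rank.} Consider the natural morphism
$$\iota\colon U=K\otimes F\otimes G^*\longrightarrow U'=\Hom(G,K\otimes F).$$
The complex $U$ is admissible by Lemma~\ref{adm}, and
$U'\cong\Hom(G\otimes K^*,F)$ is an allowed target in Lemma~\ref{ff}.

Set $C'=\Hom(G,D)$, so that $C'\simeq C$. The map $A\to\Hom(F,D)$ induces a
quasiisomorphism $\Hom(G,A)\to\Hom(F,C')$, and $\epsilon$ induces a quasiisomorphism
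$\Hom(G,F\otimes A)\to C'$. Using~\eqref{teval}, we obtain a commutative diagram
$$\begin{array}{ccc}
\Theta U\cong K\otimes F\otimes\Hom(G,A)&\xra{\ \Theta\iota\ }
&K\otimes\Hom(G,F\otimes A)\cong\Theta U'\\[3pt]
\big\downarrow{\scriptstyle\simeq}&&\big\downarrow{\scriptstyle\simeq}\\[3pt]
K\otimes F\otimes\Hom(F,C')&\longrightarrow&K\otimes C'.
\end{array}$$
The bottom map is induced by evaluation, so it is a quasiisomorphism by
Fact~\ref{sdc}. Thus $\Theta\iota$ is an isomorphism in $\sD(R)$, and its source and
target are isomorphic to $K\otimes C$.

\emph{Step 3: comparison of ranks.} By Steps 1 and 2, the morphism $\Theta\iota$
factors in $\sD(R)$ as
$$\Theta U\xra{a}\Theta T\xra{b}\Theta U'.$$
Step 1 gives a chain map $\alpha\colon U\to T$ with $\Theta\alpha=a$. Lemma~\ref{ff}
gives a chain map $\beta\colon T\to U'$ with $\Theta\beta=b$. Applied to $U$ and $U'$,
the same lemma shows that $\beta\alpha$ is homotopic to $\iota$. Therefore
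$\HH_0(k\otimes\iota)$ factors through the finite dimensional vector space
$\HH_0(k\otimes T)$.

On the other hand, $K$, $F$ and $G$ are minimal, so $k\otimes U$ and $k\otimes U'$ have
zero differential. As $k\otimes-$ commutes with products, the map
$\HH_0(k\otimes\iota)$ is, up to signs, the inclusion
$$\bigoplus_{i\in\ZZ}\Hom_k\bigl(k\otimes G_i,\,k\otimes(K\otimes F)_i\bigr)
\longrightarrow
\prod_{i\in\ZZ}\Hom_k\bigl(k\otimes G_i,\,k\otimes(K\otimes F)_i\bigr).$$
By~\eqref{nonzero}, it has infinite rank. This is the desired contradiction.
\end{proof}

For non-Gorenstein rings, the hypothesis of the next result says that $R$ is
quasi-dominant in the sense of~\cite{KMOT}.

\begin{cor}\label{qdom}
If $k\in\thick(R,D)$, then every semidualizing $R$-complex is isomorphic to a shift of
$R$ or of $D$.
\end{cor}

\begin{proof}
Let $C$ be semidualizing, and let $K$ be the Koszul complex on a generating set of
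$\fm$. The homology of $K\otimes C$ has finite length, so
$K\otimes C\in\thick(k)\subseteq\thick(R,D)$. Apply Theorem~\ref{thick} with $B=R$.
\end{proof}

\section{Characterizing Balance}\label{sec4}

In this section $R$ is noetherian. We prove Theorem~\ref{thmA}, after three
preliminary results. The first is a standard use of compact generation, as
in~\cite{IK,Jor}.

\begin{lem}\label{separate}
Let $Z,Z_1,\dots,Z_r$ be bounded complexes with finitely generated homology, and
assume that $Z\notin\thick(Z_1,\dots,Z_r)$ in $\sD(R)$. Then there is a complex $P$ of
projective modules such that each $Z_i\otimes P$ is exact and $Z\otimes P$ is not.
\end{lem}

\begin{proof}
Let $F_Z\to Z$ be a bounded below resolution by finite rank free modules, with cone
$X$. Let $P$ be a complex of projective modules. Then $\Hom(F_Z^*,P)$ is the product
totalization of the double complex $F_Z\otimes P$, so there is a natural map
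$\Hom(F_Z^*,P)\to Z\otimes P$. Its cone is the inverse limit of the surjective tower
of exact complexes $X\otimes P_{\geq j}$, where $j\to-\infty$. Hence this map is a
quasiisomorphism. It follows that $F_Z^*$ is compact in the homotopy category of
projective modules. The same statements hold for each $Z_i$.

This category is compactly generated~\cite[(7.14)]{Nee08}. Suppose that no $P$ as in
the statement exists. Then every object that is right orthogonal to all shifts of
the $F_{Z_i}^*$ is right orthogonal to $F_Z^*$. By Neeman's
theorem~\cite[(1.7), (2.2)]{Nee92}, this forces
$F_Z^*\in\thick(F_{Z_1}^*,\dots,F_{Z_r}^*)$. Applying $(-)^*$ and passing to $\sD(R)$
contradicts the assumption.
\end{proof}

\begin{prop}\label{witness}
Let $B$ and $C$ be semidualizing $R$-modules such that $B$ is
$\mathrm{G}_C$-projective. Assume that, for some maximal ideal $\fm$, the module
$\Bd_\fm$ is not free and $C_\fm$ is not dualizing. Then there is a complex $P$ of
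projective modules such that
\begin{enumerate}[\quad\rm(1)]
\item $P$, $B\otimes P$ and $E\otimes P$ are exact, for every injective module $E$; and
\item $\HH_n(C\otimes P)\neq0$ for every $n\in\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the Koszul complex on a generating set of $\fm$, and let $E(\fp)$ denote the
injective hull of $R/\fp$. The homology of $K\otimes E(\fm)$ has finite length. We
claim that
\begin{equation}\label{notin}
K\otimes C\notin\thick(R,B,K\otimes E(\fm)).
\end{equation}
Let $\widehat R$ be the $\fm$-adic completion of $R$, let $D$ be a dualizing complex
for it, and write $\widehat X=\widehat R\otimes X$. The base change of
$K\otimes E(\fm)$ is a bounded complex of injective $\widehat R$-modules with finitely
generated homology, so it is in $\thick(D)$. If~\eqref{notin} failed, then
$\widehat K\otimes_{\widehat R}\widehat C$ would lie in
$\thick(\widehat R,\widehat B,D)$. By Lemma~\ref{pair}(a), $\widehat B$ is derived
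$\widehat C$-reflexive. So Theorem~\ref{thick} would give
$\widehat C\cong\widehat B$, or else show that $\widehat C$ has finite injective
dimension. In the first case $\Bd_\fm$ is free, and in the second case $C_\fm$ is
dualizing. This proves~\eqref{notin}.

Lemma~\ref{separate} now yields a complex $P'$ of projective modules such that $P'$,
$B\otimes P'$ and $K\otimes E(\fm)\otimes P'$ are exact, while $K\otimes C\otimes P'$ is
not. Let $P$ be the direct sum of all shifts of $K\otimes P'$. Then (2) holds, and
$P$, $B\otimes P$ and $E(\fm)\otimes P$ are exact. For a prime $\fp\neq\fm$, an element
of $\fm\setminus\fp$ acts bijectively on $E(\fp)$ and is null-homotopic on $K$. So
$E(\fp)\otimes K$ is contractible, and $E(\fp)\otimes P$ is exact. Every injective
module is a direct sum of modules $E(\fp)$, so (1) holds.
\end{proof}

The next lemma avoids localizing totally acyclic complexes of injective modules.

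\begin{lem}\label{locinj}
Let $I$ be a totally acyclic complex of injective modules. Let $Z$ be a bounded
complex of finitely generated modules such that $Z_\fp$ has finite injective
dimension over $R_\fp$ for each prime $\fp$. Then $\Hom(Z,I)$ is exact.
\end{lem}

\begin{proof}
Let $Z\to J$ be a minimal injective resolution. Its cone is exact and bounded above.
By Fact~\ref{exact}(b), it suffices to show that $\Hom(J,I)$ is exact. Decompose each
$J_i$ into indecomposable injective modules. By hypothesis, each $E(\fp)$ occurs in
only finitely many degrees.

As $R$ is noetherian, its primes can be well-ordered so that $\fq$ precedes $\fp$
whenever $\fq\supsetneq\fp$. For an initial segment $\Lambda$, let $J^\Lambda$ be the sum
of the summands $E(\fq)$ with $\fq\in\Lambda$. This is a subcomplex, because
$\Hom(E(\fq),E(\fp))=0$ unless $\fq\subseteq\fp$. The $J^\Lambda$ form a continuous chain
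with union $J$, and the inclusions are degreewise split. Each successive quotient $Q$
is a bounded complex of injective modules, so $\Hom(Q,I)$ is exact. Hence, given a
chain map from $J$ to a shift of $I$, a null-homotopy on one term of the chain
extends to the next term. Transfinite induction yields a null-homotopy on $J$.
\end{proof}

We can now decide when each of the two hypotheses of Theorem~\ref{thmB}(a) is
automatic.

\begin{thm}\label{local}
Let $B$ and $C$ be semidualizing $R$-modules such that $B$ is
$\mathrm{G}_C$-projective.
\begin{enumerate}[\quad\rm(a)]
\item One has $\cG(\cP_B)\subseteq\cA_{\Bd}$ if and only if, for each maximal ideal
$\fm$, either $\Bd_\fm$ is free or $C_\fm$ is dualizing. Otherwise there are
$M\in\cG(\cP_B)$ and $N\in\cI_{\Bd}$ such that
$$\Tate^n_{\cP_B}(M,N)\neq0=\Tate^n_{\cI_{\Bd}}(M,N)\qquad\text{for all }n\in\ZZ.$$
\item One has $\cG(\cI_{\Bd})\subseteq\cB_B$ if and only if, for each maximal ideal
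$\fm$, either $B_\fm$ is free or $C_\fm$ is dualizing. Otherwise there is
$N\in\cG(\cI_{\Bd})$ such that
$$\Tate^n_{\cP_B}(B,N)=0\neq\Tate^n_{\cI_{\Bd}}(B,N)\qquad\text{for all }n\in\ZZ.$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) Assume that the local condition holds. Let $T$ be totally $\cP_B$-acyclic, and
write $T=B\otimes P$ as in Fact~\ref{transl}. By Lemma~\ref{member}(a), it suffices to
show that $\Bd\otimes T\cong C\otimes P$ is exact at each maximal ideal $\fm$. If
$\Bd_\fm$ is free, then this localization is $T_\fm$, which is exact. Otherwise $C_\fm$
has finite injective dimension over $R_\fm$, hence over $R$. Then $C_\fm\otimes P$ is
exact, by Fact~\ref{pgf} and induction on the injective dimension.

Assume next that the local condition fails, and let $P$ be as in
Proposition~\ref{witness}. By Facts~\ref{pgf} and~\ref{transl}, the complex
$T=B\otimes P$ is totally $\cP_B$-acyclic. Set $M=\Coker(\partial_1^T)$. As
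$\Bd\otimes T\cong C\otimes P$ has nonzero homology in every degree,
Lemma~\ref{member}(a) shows that $M\notin\cA_{\Bd}$, and~\eqref{test1} provides $N$.

(b) Assume that the local condition holds. Let $S$ be totally $\cI_{\Bd}$-acyclic, and
write $S=\Hom(\Bd,I)$ as in Fact~\ref{transl}. By Lemma~\ref{member}(b), it suffices to
show that $X=\Hom(B,S)\cong\Hom(C,I)$ is exact.

Let $\fa=(x_1,\dots,x_r)$ be the ideal of elements $x$ such that multiplication by $x$
on $B$ factors through a free module of finite rank. A prime $\fp$ contains $\fa$ if
and only if $B_\fp$ is not free. Since $S$ is exact, $\fa$ annihilates $\HH(X)$. Let
$K^{(j)}$ be the Koszul complex on $x_1,\dots,x_j$. The complex $(K^{(r)}\otimes C)_\fp$
is exact when $\fp\not\supseteq\fa$. When $\fp\supseteq\fa$, it has finite injective
dimension by the local condition. So Lemma~\ref{locinj} shows that
$$\Hom(K^{(r)},X)\cong\Hom(K^{(r)}\otimes C,I)$$
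is exact. The homology of each $\Hom(K^{(j)},X)$ is annihilated by a power of $\fa$. If
$\Hom(K^{(j)},X)$ is exact and $j\geq1$, then $x_j$ acts both bijectively and
nilpotently on the homology of $\Hom(K^{(j-1)},X)$, so this complex is exact too. By
descending induction, $X$ is exact.

Assume next that the local condition fails. By Lemma~\ref{pair}(a), we can apply
Proposition~\ref{witness} with $\Bd$ in place of $B$. Let $P$ be the resulting complex,
let $E$ be an injective cogenerator, and set $I=\Hom(P,E)$. This is an exact complex of
injective modules, and $\Hom(Y,I)\cong\Hom(Y\otimes P,E)$ for every module $Y$. Thus $I$
is totally acyclic and $S=\Hom(\Bd,I)$ is exact. So $S$ is totally $\cI_{\Bd}$-acyclic
by Fact~\ref{transl}. Set $N=\Ker(\partial_0^S)$. The complex
$\Hom(B,S)\cong\Hom(C\otimes P,E)$ has nonzero homology in every degree. Now use
Lemma~\ref{member}(b) and~\eqref{test2}.
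\end{proof}

\begin{para}\label{prfA}
\emph{Proof of Theorem~\ref{thmA}.}
We have $C_\fm\cong B_\fm\otimes\Bd_\fm$, and a cyclic semidualizing module is free. So
$C_\fm$ is free if and only if both $B_\fm$ and $\Bd_\fm$ are free. Thus condition (iii)
holds if and only if both local conditions in Theorem~\ref{local} hold.

If (iii) holds, then $\cG(\cP_B)\subseteq\cA_{\Bd}$ and
$\cG(\cI_{\Bd})\subseteq\cB_B$. By the two-of-three property, every $M$ under
consideration is in $\cA_{\Bd}$ and every $N$ is in $\cB_B$. So (i) follows from
Theorem~\ref{thmB}(a). Clearly (i) implies (ii). If (iii) fails, then
Theorem~\ref{local} provides the pair in the last assertion, so (ii) fails.\qed
\end{para}

\begin{cor}\label{gp}
For a semidualizing $R$-module $C$, the following conditions are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item every Gorenstein projective module is in $\cA_C$;
\item every Gorenstein injective module is in $\cB_C$; and
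\item $C_\fm$ is free or dualizing for each maximal ideal $\fm$.
\end{enumerate}
In particular, condition {\rm(iii)} holds for every $C$ if $R$ is strongly G-regular,
that is, if all Gorenstein projective $R$-modules are projective.
\end{cor}

\begin{proof}
Apply Theorem~\ref{local}(a) with $B=R$, and Theorem~\ref{local}(b) with $B=C$.
\end{proof}

\begin{disc}
The step of~\cite{SSW} that fails is the assertion in~\cite[(6.2)]{SSW}, for which
\cite[(6.16)]{SSW2} is cited, that $\Ext^{\geq1}$ vanishes on
$\cG(\cP_B)\times\cI_{\Bd}$ and on $\cP_B\times\cG(\cI_{\Bd})$. Indeed,
$\Ext^{\geq1}$ vanishes on $\cP_B\times\cI_{\Bd}$ by Lemma~\ref{pair}(b). So, for
$n\geq1$, the nonzero Tate cohomology groups in Theorem~\ref{local} are ordinary
$\Ext^n$ groups. The case of a dualizing module $C$ is not affected.
\end{disc}

We end with an explicit unbalanced pair, which can be checked without
Section~\ref{sec3}. Nontrivial totally acyclic complexes over rings of this kind are
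constructed, for another purpose, in~\cite[Section 5]{KMOT}.

\begin{ex}\label{ex}
Let $k$ be a field, and set $Q=k[x,y]/(x,y)^2$ and $\omega=\Hom_k(Q,k)$. Let $U$ be a
$k$-vector space of countably infinite dimension. For $a,b\in\operatorname{End}_k(U)$,
let $X(a,b)$ be the complex with $Q\otimes_kU$ in every degree and differential
$x\otimes a+y\otimes b$. Then $X(a,b)$ is exact if and only if the map
$$U\to U^2,\qquad u\mapsto(au,bu)$$
is bijective. Likewise, $\omega\otimes_QX(a,b)$ is exact if and only if the map
$$U^2\to U,\qquad(u,v)\mapsto au+bv$$
is bijective. The first condition forces $a$ to have a nonzero kernel, and the second
forces $a$ to be injective, so they exclude each other. Let $X$ be such a complex
satisfying the first condition, and let $Y$ be one satisfying the second. Then $X$ and
$\omega\otimes_QY$ are exact, while $\omega\otimes_QX$ and $Y$ have nonzero homology in
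every degree.

Set $R=Q\otimes_kQ$, a local ring of length $9$. The module $C=\omega\otimes_kQ$ is
semidualizing, and $E=\omega\otimes_k\omega$ is the injective hull of $k$. Consider the
complex of free $R$-modules $P=X\otimes_kY$. By the K\"unneth formula, $P$ and
$E\otimes_RP\cong(\omega\otimes_QX)\otimes_k(\omega\otimes_QY)$ are exact, so $P$ is
totally acyclic. However, $C\otimes_RP\cong(\omega\otimes_QX)\otimes_kY$ has nonzero
homology in every degree. Take $B=R$, so that $\Bd=C$, and set
$M=\Coker(\partial_1^P)$ and $N=\Hom_R(C,E)$. Then $M\in\cG(\cP_R)$ and $N\in\cI_C$, and
for all $n\in\ZZ$ we have
$$\Tate^n_{\cP_R}(M,N)\cong\Hom_R(\HH_n(C\otimes_RP),E)\neq0=\Tate^n_{\cI_C}(M,N).$$
\end{ex}

\end{document}
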